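\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ms}{\mathcal{S}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title[A short proof of Chatterjee's theorem]{A short proof of Chatterjee's theorem on empirical averages of nonreversible Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chatterjee showed that the empirical averages of a finite Markov chain, reversible or not, converge on a time scale given by the inverse of the second-smallest singular value of the generator. We give a short proof of the three inequalities in his theorem by estimating the row sums of one covariance matrix. The lower bound at short times comes from the middle row. The lower bound at long times follows because a short block of observations is the difference of two long blocks. The argument improves the constant $1/132$ in the theorem to $11/12$, and replaces a maximum over a window of times by a maximum over two times.
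\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Consider a transition matrix $P$ on a finite set $\ms$ with at least two points, and a strictly positive probability measure $\mu$ that is invariant for $P$. Throughout, $X_0,X_1,\ldots$ is the corresponding Markov chain started from $\mu$. We write $\ip{\cdot,\cdot}$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$, and $H$ for the space of real functions on $\ms$ with mean zero under $\mu$. By invariance and Jensen's inequality, $P$ maps $H$ into itself and $\|Pg\|\le\|g\|$.

Following Chatterjee~\cite{chatterjee}, let $\gamma$ be the second-smallest singular value of $L:=I-P$ on $L^2(\mu)$, and let $\tau:=1/\gamma$. These are called the spectral gap and the relaxation time. The self-adjoint operator $L^*L$ is positive semidefinite, has real entries and annihilates constants, so
\begin{equation}\label{gap}
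\gamma=\inf\{\|Lg\| : g\in H,\ \|g\|=1\}.
\end{equation}
In particular $\gamma\le 2$, that is, $1/2\le\tau\le\infty$.

\subsection{Main result}
The worst-case error of an empirical average of length $n$ is
\[
\Delta_n:=\sup_{g\in H,\ \|g\|=1}\ \biggl\|\frac1n\sum_{i=0}^{n-1}g(X_i)\biggr\|_{L^2},
\]
where $\|Z\|_{L^2}^2=\E(Z^2)$. Our purpose is to give a simple proof of the main theorem of \cite{chatterjee}.

\begin{thm}[{Chatterjee \cite[Theorem 1.2]{chatterjee}}]\label{chatthm}
Let $n\ge1$. Then
\begin{align}
\Delta_n&\le\sqrt{\frac{4\tau}{n}},\label{upper}\\
\Delta_n&\ge\frac1{132}\quad\text{if } n\le\tau/3,\label{short}\\
\max_{n\le k\le 2n}\Delta_k&\ge\frac{\tau}{2n+3\tau}.\label{window}
\end{align}
\end{thm}

When $\tau=\infty$, the right side of \eqref{window} is read as $1/3$. The proof gives the two lower bounds in a stronger form.

\begin{thm}\label{mainthm}
For every $n\ge 1$, the bound \eqref{upper} holds, and
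\begin{equation}\label{linear}
\Delta_n\ge 1-\frac{n}{4\tau}.
\end{equation}
If $\tau<\infty$ and $m:=2\lfloor\tau\rfloor+1$, then for every $n\ge1$ we also have
\begin{equation}\label{twotimes}
n\Delta_n+(n+m)\Delta_{n+m}\ge\tau.
\end{equation}
\end{thm}

For instance, \eqref{linear} gives $\Delta_n\ge 11/12$ when $n\le\tau/3$. The rest of this section compares our argument with the earlier ones. Section~\ref{examplesec} contains two examples, and both theorems are proved in Section~\ref{proofsec}.

\subsection{Relation to the original proof}
Most of the simplification is in the lower bounds. In \cite{chatterjee}, the window bound \eqref{window} comes first. A minimizer $f$ in \eqref{gap} is split into the average of $P^kf$ over the window and a remainder. The two pieces are controlled through conditional means of the empirical averages of two observables, $f$ and $Lf$, and every time in the window is used. Then \eqref{short} is deduced from \eqref{window} at time $12n$, by a subadditivity lemma and a division with remainder. The case $\tau=\infty$ has a separate proof.

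We go in the opposite direction. For the same $f$, the covariance of $f(X_i)$ and $f(X_j)$ is at least $1-|i-j|/\tau$. Summing over $i$, with $j$ in the middle, gives \eqref{linear}. At length $m\approx2\tau$, the same sum shows that a block of $m$ observations has standard deviation at least $\tau$. This block is the difference of blocks of lengths $n+m$ and $n$, which gives \eqref{twotimes}. Thus the passage from short times to long times is one triangle inequality. The decomposition of $f$, the second observable, the conditional means, the division with remainder and the separate proof for $\tau=\infty$ are no longer needed.

For the upper bound we keep Chatterjee's telescoping idea. We apply \eqref{gap} directly to a finite sum, which removes the step of showing that the Poisson equation can be solved. As a result, the proof uses neither an inverse of $L$ nor the existence of a minimizer. It applies unchanged to a stationary chain on any measurable space, with $H$ the real mean-zero functions in $L^2(\mu)$ and \eqref{gap} as the definition of $\gamma$.

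\subsection{Related works}
The closest later work is by Xu~\cite{xu}, who extends Theorem~\ref{chatthm} to general state spaces and to continuous time, after proving that the generator is invertible on mean-zero functions when $\gamma>0$. Xu derives the upper bound from the stationary covariance formula, as we do. The lower bounds in \cite{xu} follow the route of \cite{chatterjee} described above. In continuous time they have $1/36$ in place of $1/132$, and $3/2$ in place of the coefficient $2$ in \eqref{window}. Our proof keeps the coefficient $2$.

Eberle and L\"orler~\cite[Theorem 7]{eberlelorler} give a simple proof that, in continuous time, the relaxation time of the time-averaged semigroup is comparable to $1/\gamma$. Their lower bound is close in spirit to \eqref{linear}. Their theorem concerns the conditional means of empirical averages, and has no counterpart of \eqref{window}. Huang and Li~\cite{huangli} prove Bernstein-type inequalities in terms of $\gamma$. They also avoid the Poisson equation, by applying \eqref{gap} to a conditional moment generating function.

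Two of our ingredients appear in \cite{chatterjee} in other roles. The standard estimate $\|g-P^kg\|\le k\|Lg\|$ is used in Section~3.3 of that paper to compare $\tau$ with the mixing time. Lemma~3.2 there applies the triangle inequality to a sum of blocks, where we apply it to a difference. To our knowledge, the bound \eqref{twotimes} and the deduction of \eqref{window} from a short-time estimate are new.

\section{Examples}\label{examplesec}
The following examples illustrate Theorem~\ref{mainthm} and are not used in its proof.

\subsection{The two-state chain}
Let the chain on $\{-1,1\}$ change sign with probability $p\in(0,1)$ at each step. Then $H$ is spanned by $g(x)=x$, the gap is $\gamma=2p$, and $\E(X_0X_k)=(1-\gamma)^k$. Our lower bound $1-k\gamma$ for this covariance is Bernoulli's inequality. Summing the covariances gives $n\Delta_n^2\to2\tau-1$ as $n\to\infty$, so the order of \eqref{upper} cannot be improved.

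\subsection{Rotation of the discrete circle}
Let $X_{i+1}=X_i+1$ on $\Z/N\Z$, where $N\ge2$. Diagonalizing $P$ in the Fourier basis gives $\gamma=2\sin(\pi/N)$. If $N$ divides $n$, then every $g\in H$ sums to zero along any $n$ consecutive steps. Hence $\Delta_n=0$, and a lower bound at long times must involve at least two times. (The same obstruction is noted in \cite{xu} for the continuous circle.) For such $n$ and any $k\ge1$,
\[
n\Delta_n+(n+k)\Delta_{n+k}=k\Delta_k\le k.
\]
Therefore \eqref{twotimes} fails if $m$ is replaced by any positive integer smaller than $\tau$. Taking $k=m$ shows that \eqref{twotimes} is sharp up to a constant factor.

\section{Proofs}\label{proofsec}

\subsection{Proof of Theorem \ref{mainthm}}
Fix $g\in H$ with $\|g\|=1$. Put $Y_i:=g(X_i)$ and $S_n:=Y_0+\cdots+Y_{n-1}$, so that $n\Delta_n$ is the supremum of $\|S_n\|_{L^2}$ over such $g$. By stationarity and the Markov property, $\E(Y_iY_j)=c_{|i-j|}$, where $c_k:=\ip{g,P^kg}$.

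The function $h_k:=\sum_{i=0}^{k-1}P^ig$ lies in $H$ and satisfies
\[
Lh_k=g-P^kg=\sum_{i=0}^{k-1}P^iLg.
\]
By \eqref{gap} and the fact that $P$ is a contraction, $\gamma\|h_k\|\le\|g-P^kg\|\le\min\{2,k\|Lg\|\}$. Taking the inner products of $g$ with $h_k$ and with $g-P^kg$, we get
\begin{equation}\label{cov}
c_0+\cdots+c_{k-1}\le2\tau
\qquad\text{and}\qquad
c_k\ge1-k\|Lg\|.
\end{equation}

\begin{proof}[Proof of \eqref{upper}]
For $0\le j<n$, the first bound in \eqref{cov} gives
\[
\E(Y_jS_n)=(c_0+\cdots+c_j)+(c_0+\cdots+c_{n-1-j})-1\le4\tau.
\]
Summing over $j$ yields $\E(S_n^2)\le4\tau n$.
\end{proof}

\begin{proof}[Proof of \eqref{linear}]
Take $j=\lfloor n/2\rfloor$. Then $\sum_{i=0}^{n-1}|i-j|$ equals $j^2$ for even $n$ and $j(j+1)$ for odd $n$, which is $\lfloor n^2/4\rfloor$ in both cases. By the Cauchy--Schwarz inequality and the second bound in \eqref{cov},
\[
n\Delta_n\ge\|S_n\|_{L^2}\ge\E(Y_jS_n)=\sum_{i=0}^{n-1}c_{|i-j|}\ge n-\lfloor n^2/4\rfloor\,\|Lg\|.
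\]
Optimizing over $g$ gives
\begin{equation}\label{middle}
n\Delta_n\ge n-\gamma\lfloor n^2/4\rfloor,
\end{equation}
and \eqref{linear} follows.
\end{proof}

\begin{proof}[Proof of \eqref{twotimes}]
Write $r:=\lfloor\tau\rfloor$, so that $m=2r+1$. By \eqref{middle},
\[
m\Delta_m\ge2r+1-\frac{r(r+1)}{\tau}=\tau+\frac{(\tau-r)(r+1-\tau)}{\tau}\ge\tau.
\]
On the other hand,
\[
S_m=S_{n+m}-(Y_m+\cdots+Y_{m+n-1}),
\]
and the sum in parentheses has the same law as $S_n$. Taking $L^2$ norms, and then the supremum over $g$, gives $m\Delta_m\le(n+m)\Delta_{n+m}+n\Delta_n$.
\end{proof}

\subsection{Proof of Theorem \ref{chatthm}}
The bound \eqref{upper} was proved above. If $n\le2\tau$, then $\Delta_n\ge1/2$ by \eqref{linear}. This gives \eqref{short}, and it gives \eqref{window} for these $n$ because the right side of \eqref{window} is at most $1/3$. If $n>2\tau$, then $m=2\lfloor\tau\rfloor+1\le n$. Also $m\le3\tau$: this is clear for $\tau\ge1$, and otherwise $m=1\le2\tau$. So by \eqref{twotimes},
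\[
\max_{n\le k\le2n}\Delta_k\ge\max\{\Delta_n,\Delta_{n+m}\}\ge\frac{\tau}{2n+m}\ge\frac{\tau}{2n+3\tau},
\]
which is \eqref{window}. \qed

\end{document}
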